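\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ncL}{\tilde{\mathcal{L}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of exponential stability of the optimal filter
for signals with deterministic hyperbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orbit on a uniformly hyperbolic attractor is observed through noise.
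Olja\v{c}a, Kuna and Br\"ocker showed, by means of random cones and the
Hilbert projective metric, that the optimal filter forgets a log-H\"older
initial density exponentially fast. A short proof without cones is given
here. Modulo sliding along stable manifolds, all regular densities on
unstable manifolds have a component in common, so the interval of values
that the filter can assign to a test function shrinks as in Doeblin's
argument for Markov chains. The Lipschitz constant of the log-likelihood
need only be tempered, and all H\"older exponents are allowed. Two
conditions on the trapping region and the attractor, which the original
statement leaves implicit, are spelled out. Examples show that the
theorem is false if either is dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{optimal filtering}, a signal $\{X_n\}$ is known only through
noisy observations $\{Y_n\}$, and one seeks the conditional law $\pi_n$
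of $X_n$ given $Y_1,\dots,Y_n$. For a hidden Markov model, $\pi_n$ is
obtained from $\pi_{n-1}$ by a prediction step followed by Bayes' rule.
The law of $X_0$, with which this recursion should start, is rarely
available. One therefore asks whether the filter is \emph{stable}, that
is, whether the effect of a wrong start dies out, and how quickly.

For signals with strongly mixing transition kernels, exponential
stability was proved by Atar and Zeitouni~\cite{AZ} with the Hilbert
metric and by Del Moral and Guionnet~\cite{DG} with Dobrushin's
coefficient; see also~\cite{CMR}. A deterministic signal
$X_{n+1}=f(X_n)$ has no such kernel. Reddy and Apte~\cite{RA} obtain
stability in this case from observability, and Br\"ocker and
Del Magno~\cite{BD} obtain an exponential rate for expanding maps.

Olja\v{c}a, Kuna and Br\"ocker~\cite{OKB} treat uniformly hyperbolic
attractors. Their main theorem states that the law of the present state
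given the entire past of the observations solves the filter recursion,
and that it attracts every log-H\"older initial density at an exponential
rate, both forward in time and in the pullback sense. Their proof, which
is the only one known to us, adapts the cone method of~\cite{Viana}. It
constructs several interlocking families of cones with random parameters,
proves their invariance, bounds their projective diameters, and obtains
the limit from a Cauchy sequence.

The proof given here follows a single number. Fix a test function $\psi$
and a final time $t$. Let $I_k$ be the interval of values that the filter
assigns to $\psi$ at time $t$ when it is started at time $k$ from a
regular density on a piece of unstable manifold. There are three steps.
\begin{enumerate}
\item A measure can be slid along stable manifolds, and reweighted, so
that its total likelihood is unchanged and the output of the filter
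changes by an exponentially small amount.
\item After a fixed number $N$ of iterations, every regular density
contains a slid copy of one reference measure. Removing this copy gives
\[
|I_{k-N}|\le(1-\eps_k)|I_k|+\text{an exponentially small error},
\]
where $\{\eps_k\}$ is stationary and positive. The ergodic theorem does
the rest.
\item Apart from a negligible part, the initial density can be cut into
small pieces that slide onto unstable manifolds.
\end{enumerate}
We use only the classical geometry of hyperbolic attractors, listed in
Section~\ref{sec:facts}. No result from~\cite{OKB} is used, and no
theorem on transfer operators or rates of mixing.

Read literally, the hypotheses in~\cite{OKB} allow a periodic attractor
and a trapping region with an arbitrarily rough boundary. In both cases
the convergence statement is false (Remark~\ref{rem:examples}). We
therefore assume, for that statement only, that the attractor is mixing
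and that the boundary is mildly regular. Both conditions hold for the
solenoid-like regions in which the proof of~\cite{OKB} is carried out,
and for transitive Anosov diffeomorphisms.

The ingredients have well-known precedents. Coupling in hyperbolic
dynamics is due to Young~\cite{Young99} and to Bressaud and
Liverani~\cite{BL}; see~\cite{BK} for a recent version. Subtracting a
common part from log-H\"older densities is the device
of~\cite{Zw,KKM}, and coupling is applied to normalised products of
transfer operators of expanding maps in~\cite{SVZ}. The weight in step~1
is Sinai's coboundary~\cite[Lemma~1.6]{Bowen}, which has a sequential
version in~\cite[Lemma~B.2]{DH}. Geometric sums of Lipschitz constants
serve as regularity bounds in~\cite{BD,OKB}. The negligible part in
step~3 is controlled by a likelihood ratio bound familiar from Bayesian
consistency~\cite{Schwartz}. Our contribution is to combine these ideas
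into a direct proof for the filter.

Section~\ref{sec:filter} introduces the filter operators, and
Section~\ref{sec:main} states the result. Steps~1 and~2 are carried out
in Section~\ref{sec:dyn}. Section~\ref{sec:proof} contains step~3 and
completes the proof.

\section{Nonlinear filtering}\label{sec:filter}

Let $M$ be a compact connected Riemannian manifold with distance $d$ and
volume $m$, and let $f:M\to M$ be a diffeomorphism onto its image. Let
$\mu_0$ be an ergodic invariant probability measure. The signal is
$X_k=f^k(X_0)$, $k\in\Z$, where $X_0$ has law $\mu_0$. Given the signal,
the observations $Y_k\in\R^q$ are independent, and $Y_k$ has law
$g(y,X_k)\dd\tau(y)$. Here $\tau$ is $\sigma$-finite and the
\emph{likelihood} $g\ge0$ is measurable, with $\int g(y,x)\dd\tau(y)=1$
for every $x$. We realise $\{(X_k,Y_k)\}$ on its coordinate space
$(\Omega,\mathcal F,\Prob)$. The shift $T$ is ergodic, being a factor of
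the product of $(f,\mu_0)$ with a Bernoulli shift.

Write $\nu(\psi)=\int\psi\dd\nu$ and $g_k=g(Y_k,\cdot)$. For integers
$s\le t$ and a finite measure $\nu$, define
\begin{equation}\label{eq:ops}
u_{s,t}=\prod_{j=1}^{t-s}g_{s+j}\circ f^j,\qquad
\cL_{s,t}\nu=f^{t-s}_*(u_{s,t}\,\nu),\qquad
\ncL_{s,t}\nu=\frac{\cL_{s,t}\nu}{\nu(u_{s,t})}.
\end{equation}
Thus $\ncL_{s,t}\nu$ is the filter at time $t$ when it is started from
$\nu$ at time $s$. We have $\ncL_{k,t}\ncL_{s,k}=\ncL_{s,t}$, and
replacing $\omega$ by $T\omega$ increases both indices by one.

The normalisation is handled by the following observation. If
$\nu=\int\nu_\xi\dd\xi$ is a sum or an integral of positive measures,
then
\begin{equation}\label{eq:mix}
\ncL_{s,t}\nu=\int\frac{\nu_\xi(u_{s,t})}{\nu(u_{s,t})}\,
\ncL_{s,t}\nu_\xi\dd\xi ,
\end{equation}
and this is a convex combination.

\begin{proposition}\label{prop:bayes}
The measure $\ncL_{s,t}\mu_0$ is the conditional law of $X_t$ given
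$Y_{s+1},\dots,Y_t$. For every nonrandom finite measure $\zeta$,
\begin{equation}\label{eq:ratio}
\E\,\frac{\zeta(u_{s,t})}{\mu_0(u_{s,t})}\le\zeta(M).
\end{equation}
\end{proposition}

\begin{proof}
The vector $(X_s,Y_{s+1},\dots,Y_t)$ has density $u_{s,t}$ with respect
to $\mu_0\otimes\tau^{\otimes(t-s)}$, so the first claim is Bayes' rule.
The observations alone have density $\mu_0(u_{s,t})$. Hence the
expectation is at most
$\int\zeta(u_{s,t})\dd\tau^{\otimes(t-s)}=\zeta(M)$.
\end{proof}

\section{Assumptions and statement of main result}\label{sec:main}

For a function $v$, let $|v|_\gamma=\sup|v(x)-v(y)|/d(x,y)^\gamma$, the
supremum being over distinct points of its domain. Our first assumption
is that of~\cite{OKB}.

\begin{assumption}\label{ass:main}
\begin{enumerate}
\item The map $f$ is $C^2$, and $Q$ is an open set with
$f(\bar Q)\subset Q$. (If $M$ has a boundary, $\bar Q$ does not meet it.)
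\item The attractor $\Lambda=\bigcap_{n\ge1}f^n(Q)$ is uniformly
hyperbolic and transitive, and $\mu_0$ is its SRB measure.
\item Almost surely, $g_1$ is positive on $Q$ and $\log g_1$ is Lipschitz
on $Q$ with a finite constant $G(\omega)$.
\item $G$ is tempered: almost surely,
$|n|^{-1}\log_+G(T^n\omega)\to0$ as $n\to\pm\infty$.
\end{enumerate}
\end{assumption}

The second assumption records the two implicit conditions.

\begin{assumption}\label{ass:implicit}
\begin{enumerate}
\item The restriction of $f$ to $\Lambda$ is topologically mixing.
\item There are $C,\kappa>0$ such that
$m\{x\in Q:\ d(x,\partial Q)<\delta\}\le C\delta^\kappa$ for all
$\delta>0$.
\end{enumerate}
\end{assumption}

Item~1 is automatic if $Q$ is connected, because then $\Lambda$ is
connected and its spectral decomposition is trivial. Item~2 holds if
$Q=M$ or if $\partial Q$ is Lipschitz. It also holds if, as in the proofs
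of~\cite{OKB}, $Q$ is a H\"older continuous family of smooth stable
discs. In that case the set in question meets each disc only within a
power of $\delta$ of its rim.

Let $m_Q$ be the restriction of $m$ to $Q$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:main} there are a $T$-invariant set $\Omega_1$
of full measure and a regular probability kernel $\mu_\omega$,
$\omega\in\Omega_1$, with the following properties.
\begin{enumerate}
\item For every Borel set $B$, $\mu_\omega(B)$ is a version of
$\Prob(X_0\in B\mid Y_k,\ k\le0)$.
\item For every $\omega\in\Omega_1$, we have
$\ncL_{0,1}\mu_\omega=\mu_{T\omega}$.
\item Let Assumption~\ref{ass:implicit} hold as well. For every
$\gamma\in(0,1]$ there is a constant $\beta>0$ such that, for all
$\omega\in\Omega_1$ and all $\phi:Q\to(0,\infty)$ and $\psi:Q\to\R$ with
$\log\phi$ and $\psi$ both $\gamma$-H\"older,
\begin{align}
\limsup_{n\to\infty}\frac1n\log
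\big|\ncL_{0,n}(\phi\,m_Q)(\psi)-\mu_{T^n\omega}(\psi)\big|&\le-\beta,
\label{eq:forward}\\
\limsup_{n\to\infty}\frac1n\log
\big|\ncL_{-n,0}(\phi\,m_Q)(\psi)-\mu_{\omega}(\psi)\big|&\le-\beta.
\label{eq:pullback}
\end{align}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cont}
In the situation of item~3, both differences tend to zero for every
continuous $\psi:Q\to\R$.
\end{corollary}

\begin{remark}
The operators $\ncL^n_\omega$ and $\ncL^n_{T^{-n}\omega}$ of~\cite{OKB}
are our $\ncL_{0,n}$ and $\ncL_{-n,0}$. We let the step from time $0$ to
time $1$ use $Y_1$, as items~1 and~2 together require. The theorem
of~\cite{OKB} concerns two particular H\"older exponents, and is
recovered by taking for $\gamma$ the smaller one. The temperedness
condition is printed there without the factor $|n|^{-1}$; that version
implies ours.
\end{remark}

\begin{remark}\label{rem:examples}
Neither part of Assumption~\ref{ass:implicit} can be dropped. In both
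examples below, $g(y,x)$ does not depend on $x$, so that
$\ncL_{0,n}=f^n_*$ on probability measures and $\mu_\omega=\mu_0$.

(a) Let $\Lambda$ be a hyperbolic attracting orbit of period two, and let
$Q$ consist of two small balls around its points. If $\phi\,m_Q$ gives
them masses $1/3$ and $2/3$, then the filter exchanges these masses
forever, whereas $\mu_0$ gives each ball mass $1/2$.

(b) Consider the solenoid map
$f(\theta,z)=(2\theta,\,z/10+e^{i\theta}/2)$ on
$(\R/2\pi\Z)\times\{z\in\mathbb C:|z|\le2\}$, with the trapping region
\[
Q=\Big\{(\theta,z):\ |z|^2<1+\tfrac1{10}\sum_{j\ge1}j^{-2}
\cos(2^j\theta)\Big\}.
\]
Assumption~\ref{ass:main} holds and the attractor is mixing. The
$\theta$-marginal of $m_Q$ has a density proportional to the right-hand
side of the inequality, while that of $\mu_0$ is uniform. For $\phi=1$
and $\psi=\cos\theta$, the difference in~\eqref{eq:forward} is therefore
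exactly $1/(20n^2)$.
\end{remark}

\section{Hyperbolic dynamics and densities on unstable plaques}
\label{sec:dyn}

In this section we show that the filter forgets an initial condition
given by a regular density on a piece of unstable manifold. Both
assumptions are in force, and $\gamma$ is fixed. The letter $C$ denotes
constants that may depend on $f$, $Q$ and $\gamma$, but not on $\omega$,
on the times involved, or on $\phi$ and $\psi$.

\subsection{Holonomies and plaques}\label{sec:facts}

For a subset $D$ of a smooth disc, $m_D$ denotes the induced volume on
$D$. The following facts about mixing hyperbolic attractors of class
$C^2$ are classical. They hold with some $\lambda,\alpha_0\in(0,1)$. See
\cite{KH} and \cite[Ch.~3]{Bowen} for (H1), \cite[Ch.~III]{Mane} and
\cite{Viana} for (H2), and \cite{Sinai} and \cite[Chs.~3, 4]{Bowen} for
(H3) and (H4).

\begin{description}
\item[(H1) Invariant manifolds.] The unstable manifolds lie in $\Lambda$.
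For $x,y$ in one local unstable manifold and $j\ge0$,
\[
d(f^{-j}x,f^{-j}y)\le C\lambda^jd(x,y).
\]
The logarithm of $J^u=|\det(Df|E^u)|$ is $\alpha_0$-H\"older on
$\Lambda$. The stable manifolds foliate a neighbourhood of $\bar Q$, and
each of them meets every open piece of every unstable manifold.

\item[(H2) Absolute continuity.] A \emph{holonomy} is a homeomorphism
$h:D\to D'$ between subsets of two $C^2$ transversals to the stable
foliation, obtained by moving along its leaves. The maps $h$ and $h^{-1}$
are $\alpha_0$-H\"older with constant $C$, and
\[
d(f^jx,f^jhx)\le C\lambda^j\quad(j\ge0),\qquad h_*m_D=e^Hm_{D'},
\]
where $\sup|H|+|H|_{\alpha_0}\le C$. The constants are uniform when the
transversals range over a $C^2$-compact family and the stable paths have
bounded length. This is the case for all holonomies used below.

\item[(H3) Markov partition.] Let $R_1,\dots,R_r$ be a Markov partition
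of $\Lambda$ of small diameter. A \emph{plaque of type $i$} is a set
$V=W^u_{\rm loc}(x)\cap R_i$ with $x\in R_i$. It is compact and has
nonempty interior in its unstable manifold. Any two plaques of the same
type are related by a holonomy. The set $f^j(V)$ is a union of at most
$r^j$ plaques, whose overlaps have zero unstable volume. All types occur
among them once $j$ exceeds a constant.

\item[(H4) SRB measure.] The measure $\mu_0$ is an average of probability
measures $\rho\,m_V$ on plaques, with
$\sup|\log\rho|+|\log\rho|_{\alpha_0}\le C$.
\end{description}

We fix one plaque $V_i$ of each type $i$.

\subsection{Action of holonomies and of $\cL$ on densities}

Let $L\ge1$ be a Lipschitz constant of $f$, and choose $p\in(0,1)$ with
$\lambda^{1-p}L^p\le\lambda^{1/2}$. Let $G_k=G\circ T^{k-1}$, which is a
Lipschitz constant of $\log g_k$, and put
\[
\alpha=\alpha_0\min(p,\gamma),\qquad\vartheta=\lambda^{\alpha/2},\qquad
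A_k=\sum_{j\in\Z}(1+G_{k+j})\,\vartheta^{|j|}.
\]
The stationary sequence $A_k$ is the only random regularity bound we
need. Since $G$ is tempered, almost surely
\begin{equation}\label{eq:A}
1\le A_k<\infty,\qquad A_k\le\vartheta^{-|\ell|}A_{k+\ell},\qquad
\log A_k=o(|k|).
\end{equation}
For the rest of this section we fix such an $\omega$, a final time $t$
and a $\gamma$-H\"older function $\psi$. For $k\le t$ we write
\[
u_k=u_{k,t},\qquad
P_k(\nu)=\ncL_{k,t}\nu(\psi)
=\frac{\nu(u_k\cdot\psi\circ f^{t-k})}{\nu(u_k)} .
\]
Note that $P_k(\nu)=P_{k+\ell}(\cL_{k,k+\ell}\nu)$. We take $C_0$ to be
a constant large enough for the next two lemmas, and such that
$|\log\rho|_\alpha\le C_0$ in (H4).

\begin{lemma}[Sliding]\label{lem:slide}
Let $h:D\to D'$ be a holonomy between subsets of $Q$, and let
$\nu=\rho\,m_D$. Define the \emph{slide} of $\nu$ at time $k$ to be
$\nu'=u_k^{-1}\,h_*(u_k\nu)$. Then
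\begin{equation}\label{eq:slide}
\nu'(u_k)=\nu(u_k),\qquad
|P_k(\nu')-P_k(\nu)|\le C|\psi|_\gamma\lambda^{\gamma(t-k)}.
\end{equation}
Moreover $\nu'=(\rho\circ h^{-1})\,e^S\,m_{D'}$, where
$\sup|S|+|S|_\alpha\le C_0A_k$.
\end{lemma}

\begin{proof}
We have $u_k\nu'=h_*(u_k\nu)$, and $h$ changes $\psi\circ f^{t-k}$ by at
most $C|\psi|_\gamma\lambda^{\gamma(t-k)}$. This gives~\eqref{eq:slide}.
By (H2), the formula for $\nu'$ holds with
\[
S=H+\sum_{j=1}^{t-k}S_j,\qquad
S_j(y)=\log g_{k+j}(f^jh^{-1}y)-\log g_{k+j}(f^jy).
\]
Contraction along stable leaves gives $|S_j|\le CG_{k+j}\lambda^j$. Since
also $f^j$ is $L^j$-Lipschitz and $h^{-1}$ is H\"older,
\[
|S_j(y)-S_j(y')|\le CG_{k+j}\min\{\lambda^j,L^jd(y,y')^{\alpha_0}\}
\le CG_{k+j}\lambda^{j/2}d(y,y')^{p\alpha_0}.
\]
Now sum over $j$, using $\lambda^{1/2}\le\vartheta$ and
$\alpha\le p\alpha_0$.
\end{proof}

\begin{lemma}[Pushing forward]\label{lem:push}
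Let $V$ be a plaque, let $D=f^{-\ell}(V)$ with $\ell\ge1$, and let
$\rho>0$ be a function on $D$ with $|\log\rho|_\alpha\le bA_k$. Then
$\cL_{k,k+\ell}(\rho\,m_D)=\rho'm_V$, where
\[
|\log\rho'|_\alpha\le C_0(b\vartheta^\ell+1)A_{k+\ell}.
\]
\end{lemma}

\begin{proof}
By a change of variables,
\begin{equation}\label{eq:density}
\log\rho'=\log\rho\circ f^{-\ell}+\sum_{i=0}^{\ell-1}
\big(\log g_{k+\ell-i}\circ f^{-i}-\log J^u\circ f^{-i-1}\big).
\end{equation}
By (H1) and~\eqref{eq:A}, the first term has $\alpha$-H\"older constant
at most $C\vartheta^{2\ell}bA_k\le Cb\vartheta^\ell A_{k+\ell}$. The
$i$-th summand has constant at most $C(1+G_{k+\ell-i})\vartheta^{2i}$,
and these constants add up to at most $CA_{k+\ell}$.
\end{proof}

\subsection{Contraction of the range of the filter}

\begin{definition}
A measure is \emph{regular at time $k$} if it has the form $\rho\,m_V$,
where $V$ is a plaque, $\rho>0$ and $|\log\rho|_\alpha\le4C_0A_k$. We
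denote by $I_k$ the smallest closed interval that contains $P_k(\nu)$ for
all such measures $\nu$, and by $|I_k|$ its length.
\end{definition}

By~\eqref{eq:mix}, $I_k$ also contains $P_k(\nu)$ when $\nu$ is a sum or
an integral of regular measures. In particular $P_k(\mu_0)\in I_k$.

Fix $N$ so large that $4C_0\vartheta^N\le1$ and that, for every plaque
$V$, all types occur in $f^N(V)$. Let $\nu$ be regular at time $k$, and
let $\ell\ge N$. By (H3) and Lemma~\ref{lem:push}, $\cL_{k,k+\ell}\nu$ is
a finite sum of measures $\rho'm_{V'}$ on plaques, with
\begin{equation}\label{eq:room}
|\log\rho'|_\alpha\le2C_0A_{k+\ell}.
\end{equation}
Consequently
\begin{equation}\label{eq:nested}
I_k\subset I_{k+\ell}\qquad\text{whenever }N\le\ell\le t-k.
\end{equation}
The bound in~\eqref{eq:room} is half of what regularity requires. This
leaves room to subtract a common component, which is the heart of the
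proof.

\begin{proposition}\label{prop:doeblin}
There is a constant $C_1$ such that, with $\eps_k=\frac13e^{-C_1A_k}$,
\[
|I_{k-N}|\le(1-\eps_k)|I_k|+\eps_k\,C|\psi|_\gamma\lambda^{\gamma(t-k)}
\qquad\text{for all }k\le t.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be regular at time $k-N$, on the plaque $V$. Let $\rho'$ be the
density of $\nu'=\cL_{k-N,k}\nu$ on $f^N(V)$. On each plaque of $f^N(V)$
it satisfies $|\log\rho'|_\alpha\le2C_0A_k$.
Formula~\eqref{eq:density} holds on all of $f^N(V)$ and has a fixed
number of terms. It shows that the oscillation of $\log\rho'$ over
$f^N(V)$ is at most $CA_k$.

Our reference measure is $\eta=m_{V_1}+\dots+m_{V_r}$. Let $n_i$ be the
number of plaques of type $i$ in $f^N(V)$, so that $1\le n_i\le r^N$.
Slide $m_{V_i}/n_i$ onto each of them at time $k$. Call the sum of all
these slides $\eta'$, and its density $\sigma$. By Lemma~\ref{lem:slide}
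and~\eqref{eq:mix},
\begin{equation}\label{eq:common}
|P_k(\eta')-P_k(\eta)|\le C|\psi|_\gamma\lambda^{\gamma(t-k)}.
\end{equation}
The lemma also gives $|\log\sigma|_\alpha\le C_0A_k$ on each plaque, and
$|\log\sigma|\le CA_k$ on all of $f^N(V)$. Hence the oscillation of
$\log(\sigma/\rho')$ is at most $C_1A_k$ for some constant $C_1$.

Choose $c>0$ with $c\,\eta'(u_k)=\eps_k\,\nu'(u_k)$. Then $\eps_k$ is a
weighted average of $c\sigma/\rho'$, so
\[
c\sigma/\rho'\le\eps_ke^{C_1A_k}=\tfrac13 .
\]
On the half-plane $e^z\le e^y/3$, the partial derivatives of
$\log(e^y-e^z)$ in $y$ and $z$ are bounded in modulus by $3/2$ and $1/2$,
respectively. Therefore, on each plaque,
\[
|\log(\rho'-c\sigma)|_\alpha
\le\tfrac32\cdot2C_0A_k+\tfrac12\cdot C_0A_k\le4C_0A_k .
\]
Thus $\nu'-c\eta'$ is a sum of measures that are regular at time $k$.
By~\eqref{eq:mix},
\[
P_{k-N}(\nu)=P_k(\nu')=(1-\eps_k)P_k(\nu'-c\eta')+\eps_kP_k(\eta').
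\]
Here $P_k(\nu'-c\eta')$ lies in $I_k$. By~\eqref{eq:common}, $P_k(\eta')$
is close to the number $P_k(\eta)$, which does not depend on $\nu$.
Comparing two choices of $\nu$ proves the claim.
\end{proof}

\begin{corollary}\label{cor:range}
If $k+2N\le k'\le t$, then
\[
|I_k|\le C|\psi|_\gamma\bigg(
\exp\Big(-\frac1N\sum_{j=k+2N}^{k'}\eps_j\Big)
+\lambda^{\gamma(t-k')}\bigg).
\]
\end{corollary}

\begin{proof}
Put $\Delta=C|\psi|_\gamma\lambda^{\gamma(t-k')}$, with $C$ as in
Proposition~\ref{prop:doeblin}. For $j\le k'$ we have
\[
|I_{j-N}|-\Delta\le(1-\eps_j)(|I_j|-\Delta).
\]
Some residue class modulo $N$ carries at least the fraction $1/N$ of the
sum in the statement. Iterate the inequality over the members of this
class in $[k+2N,k']$. At the lower end use~\eqref{eq:nested}, and at the
upper end use $|I_j|\le\sup\psi-\inf\psi\le C|\psi|_\gamma$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:cont}}
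\label{sec:proof}

It remains to pass from densities on plaques to densities on $Q$. We need
two lemmas. The first cuts $m_Q$ into pieces to which
Section~\ref{sec:dyn} applies. The second, together
with~\eqref{eq:ratio}, will show that the observations cannot give much
weight to what is left over.

By a \emph{box} we mean a closed cube in a $C^2$ chart whose horizontal
slices are transversals to the stable foliation. By Fubini's theorem, the
restriction of $m$ to a box is an integral of measures $\rho\,m_D$ on its
slices $D$, with $\log\rho$ uniformly bounded and uniformly Lipschitz.

\begin{lemma}\label{lem:cut}
There is $c_0>0$ such that for every $\ell\ge1$ there is a nonrandom
decomposition into positive measures
\[
m_Q=\zeta_\ell+\int\nu_\xi\dd\xi,\qquad\zeta_\ell(Q)\le Ce^{-c_0\ell}.
\]
Each $\nu_\xi$ has the form $\rho\,m_D$ with $|\log\rho|_1\le C$, where
$D\subset Q$ is mapped by a holonomy onto $f^{-\ell}(V)$ for some
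plaque $V$.
\end{lemma}

\begin{proof}
By (H1), the stable manifold of each point of $\bar Q$ meets the interior
of the plaque $V_1$. We can therefore cover $\bar Q$ by the interiors of
finitely many boxes $B_j$, each inside a slightly larger box $\hat B_j$
whose slices are mapped into $V_1$ by holonomies.

By (H3) and (H1), $V_1$ is tiled, up to null overlaps, by sets
$f^{-\ell}(V)$ of diameter at most $C\lambda^\ell$. We may assume that
$\ell$ is large, since otherwise $\zeta_\ell=m_Q$ will do. Then a tile
that meets the image of a slice of $B_j$ is contained in the image of the
corresponding slice of $\hat B_j$. Call its preimage in that slice a
\emph{cell} of $B_j$. The cells cover every slice of $B_j$ with null
overlaps, and their diameters are at most
$\delta=C\lambda^{\alpha_0\ell}$.

Keep those cells of $B_j$ that are contained in the open set
\[
E_j=(Q\cap\operatorname{int}B_j)\setminus(B_1\cup\dots\cup B_{j-1}).
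\]
The sets $E_j$ are disjoint. Let the $\nu_\xi$ be the restrictions of the
slice measures to the kept cells, and let $\zeta_\ell$ be the rest of
$m_Q$. A point of $Q$ that is not in a kept cell lies within $\delta$ of
$\partial Q\cup\bigcup_j\partial B_j$. By Assumption~\ref{ass:implicit},
such points have total volume at most $C(\delta^\kappa+\delta)$.
\end{proof}

\begin{lemma}\label{lem:evidence}
For all $s\le t$, we have
$\mu_0(u_{s,t})\le CA_s^{C}\,m_Q(u_{s,t})$.
\end{lemma}

\begin{proof}
Let $j\ge0$ be the least integer with $\lambda^jA_s\le1$, and put
$w=u_{s,t}\circ f^j$. A holonomy changes $\log w$ by at most
\[
C\sum_{i\ge1}G_{s+i}\lambda^{i+j}\le C\lambda^jA_s\le C .
\]
Thicken a neighbourhood of $V_i$ in its unstable manifold to a thin box
in $Q$. Every plaque $V$ of type $i$ is mapped by a holonomy into every
slice $D$ of this box, so $m_V(w)\le Cm_D(w)$ by (H2). Integrating over
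the slices gives $m_V(w)\le Cm_Q(w)$, and hence $\mu_0(w)\le Cm_Q(w)$ by
(H4). Finally, $\mu_0$ is invariant, and $f_*m_Q\le Cm_Q$ because
$f(Q)\subset Q$. Therefore
\[
\mu_0(u_{s,t})=\mu_0(w)\le Cm_Q(w)\le C^{j+1}m_Q(u_{s,t}),
\]
and $j\le1+C\log A_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Items 1 and 2.} Let $\mu_\omega$ be a regular conditional law of
$X_0$ given $\{Y_k,\ k\le0\}$. Then item~1 holds, and $\mu_\omega$ is
almost surely carried by $\Lambda$. Apply Proposition~\ref{prop:bayes}
and the martingale convergence theorem to a countable dense subset of
$C(\Lambda)$. By stationarity, we find an invariant set of full measure
on which all $g_k$ are positive and continuous on $Q$, and on which
\begin{equation}\label{eq:limit}
\mu_{T^t\omega}=\lim_{s\to-\infty}\ncL_{s,t}\mu_0
\quad\text{weakly, for every }t\in\Z.
\end{equation}
The map $\ncL_{0,1}$ is then weakly continuous on the probability
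measures on $\Lambda$. Applying it to~\eqref{eq:limit} with $t=0$ gives
item~2.

\emph{Item 3.} We treat~\eqref{eq:forward} and~\eqref{eq:pullback}
together. Let $(s,t)$ be either $(0,n)$ or $(-n,0)$, and let
$\ell=\lfloor n/4\rfloor$. For both choices, almost surely,
\begin{gather}
\lim_{n\to\infty}\frac1n\sum_{j=s+\ell+2N}^{t-\ell}\eps_j
=\tfrac12\E\eps_0>0,\label{eq:birkhoff}\\
\limsup_{n\to\infty}\frac1n\log
\frac{\zeta_\ell(u_{s,t})}{m_Q(u_{s,t})}\le-\frac{c_0}8 .\label{eq:rest}
\end{gather}
The first statement is Birkhoff's theorem for $T$ and $T^{-1}$, applied
to the bounded function $\eps_0$. For the second, \eqref{eq:ratio} and
Lemma~\ref{lem:cut} show that
\[
\sum_ne^{c_0\ell/2}\,\frac{\zeta_\ell(u_{s,t})}{\mu_0(u_{s,t})}
\]
has finite expectation. Its terms are therefore almost surely bounded,
and~\eqref{eq:rest} follows from Lemma~\ref{lem:evidence} because
$\log A_s=o(n)$.

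Let $\Omega_1$ be an invariant set of full measure on which
\eqref{eq:A}, \eqref{eq:limit}, \eqref{eq:birkhoff} and~\eqref{eq:rest}
hold for $\gamma=1,\frac12,\frac13,\dots$. It suffices to treat these
exponents. Note that $\Omega_1$ does not depend on $\phi$ or $\psi$. Fix
$\omega\in\Omega_1$, $\phi$ and $\psi$.

By~\eqref{eq:nested}, $P_k(\mu_0)\in I_{s+\ell}$ for all sufficiently
negative $k$. Hence, by~\eqref{eq:limit},
\[
\mu_{T^t\omega}(\psi)\in I_{s+\ell}.
\]

Next, take a piece $\nu_\xi$ from Lemma~\ref{lem:cut}, and slide
$\phi\nu_\xi$ onto $f^{-\ell}(V)$ at time $s$. Since
$\alpha\le\gamma\alpha_0$, Lemma~\ref{lem:slide} shows that the logarithm
of the resulting density has $\alpha$-H\"older constant at most $bA_s$,
where $b=C(1+|\log\phi|_\gamma)$. Let $n$ be so large that
$b\vartheta^\ell\le1$. By Lemma~\ref{lem:push}, the image of the slide
under $\cL_{s,s+\ell}$ is regular at time $s+\ell$. By~\eqref{eq:slide},
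$P_s(\phi\nu_\xi)$ therefore lies within
$C|\psi|_\gamma\lambda^{\gamma n}$ of $I_{s+\ell}$.

Now apply~\eqref{eq:mix} to
$\phi\,m_Q=\phi\zeta_\ell+\int\phi\nu_\xi\dd\xi$. We obtain
\[
\big|P_s(\phi\,m_Q)-\mu_{T^t\omega}(\psi)\big|
\le|I_{s+\ell}|+C|\psi|_\gamma\bigg(\lambda^{\gamma n}
+\frac{\sup\phi}{\inf\phi}\cdot
\frac{\zeta_\ell(u_{s,t})}{m_Q(u_{s,t})}\bigg).
\]
The ratio $\sup\phi/\inf\phi$ is finite because $\log\phi$ is H\"older.
Corollary~\ref{cor:range} with $k=s+\ell$ and $k'=t-\ell$, together
with~\eqref{eq:birkhoff} and~\eqref{eq:rest}, gives~\eqref{eq:forward}
and~\eqref{eq:pullback} with
\[
\beta=\min\Big\{\frac{\E\eps_0}{2N},\ \frac\gamma4\log\frac1\lambda,\
\frac{c_0}8\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
For $n\ge1$, all the measures involved are probability measures on the
compact set $f(\bar Q)\subset Q$. On this set $\psi$ is a uniform limit
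of Lipschitz functions, to which Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
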